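\documentclass[12pt]{amsart}
\title{Large $\mathrm{NTP}_2$ fields are bounded or topological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{Claim*}{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
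\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\kalg}{K^{\mathrm{alg}}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\tp}{\mathrm{TP}_2}
\newcommand{\ntp}{\mathrm{NTP}_2}
\newcommand{\nip}{\mathrm{NIP}}
\newcommand{\pac}{\mathrm{PAC}}
\newcommand{\prc}{\mathrm{PRC}}
\newcommand{\ppc}{\mathrm{P}p\mathrm{C}}

\begin{document}

\begin{abstract}
Let $K$ be a large field with $\ntp$ theory.
We prove that the sets $V\cdot(V-V)$, for $V$ an \'etale-open neighborhood of $0$, are the basic neighborhoods of a topology on $K$ which is either indiscrete or a field topology.
Krasner's lemma holds for this topology up to a finite ambiguity.
In particular, $K$ is bounded when the topology is indiscrete.
We deduce that every $\ntp$ pseudo $p$-adically closed field is bounded, which is the remaining part of a conjecture of Chernikov, Kaplan, and Simon.
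The proofs rest on a description of the ring generated by the \'etale-open infinitesimals of Johnson, Tran, Walsberg, and Ye.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relationship between two properties of a field $K$.
\begin{enumerate}[leftmargin=*]
\item $K$ is \textbf{large} if a smooth $K$-curve with one $K$-point always has infinitely many.
\item $K$ is \textbf{bounded} if for each $d$ it has finitely many separable extensions of degree $d$.
\end{enumerate}

Largeness, introduced by Pop~\cite{Pop96}, holds for henselian valued fields and for pseudo algebraically closed ($\pac$), pseudo real closed ($\prc$), and pseudo $p$-adically closed ($\ppc$) fields.
Several theorems say that a large field with a tame first-order theory has few extensions.
Large stable fields are separably closed~\cite{JTWY24}, large simple fields are bounded~\cite{PW23}, and large rosy fields are bounded~\cite{KMW26}.

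\medskip
None of this covers $\ntp$, the standard common generalization of simplicity and $\nip$.
Indeed, boundedness fails there: if $\Gamma$ is an ordered abelian group with $\Gamma/2\Gamma$ infinite, then the Hahn field $\Cc(\!(t^\Gamma)\!)$ is large, $\nip$, and unbounded.
In this example the extensions are accounted for by a field topology, since by Krasner's lemma nearby separable polynomials generate the same extension.
We show that, up to a finite ambiguity, the extensions of every large $\ntp$ field are accounted for in this way.

\medskip
The first task is to find the topology.
The \textbf{\'etale-open topology} (or $\cE_K$-topology) of \cite{JTWY24} has as basic open sets the images of $K$-points under \'etale morphisms.
It exists on every field, but it need not be a field topology even when $K$ is pseudofinite.
Given $V \subseteq K$ we write
\[ V^\sharp = V \cdot (V-V) = \{ a(b-c) : a,b,c \in V \}. \]

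\begin{thmA}
Suppose that $K$ is large and $\ntp$.
The sets $V^\sharp$, for $V$ an $\cE_K$-neighborhood of $0$, form a neighborhood basis at $0$ for a ring topology $\tau_K$ on $K$.
It is the finest ring topology coarser than the $\cE_K$-topology.
Either $\tau_K$ is indiscrete, or it is a Hausdorff non-discrete field topology.
\end{thmA}

Theorem~A is proven in Section~\ref{sec:topology}.
The indiscrete case occurs exactly when there is no infinite $k$-inconsistent uniformly definable family of nonempty \'etale-open sets; see Corollary~\ref{cor:divide}.

\medskip
Let $\Sep_d(K) \subseteq K^d$ be the set of monic separable polynomials of degree $d$ over $K$, with the topology induced by $\tau_K$.
Declare $f \sim g$ when $K[x]/(f)$ and $K[x]/(g)$ are isomorphic $K$-algebras, and call the equivalence classes of $\sim$ simply \textbf{classes}.
Krasner's lemma for a henselian valuation says that classes are open.
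Our second theorem is its $\ntp$ counterpart.

\begin{thmB}
Suppose that $K$ is large and $\ntp$.
Let $U \subseteq \Sep_d(K)$ be a class and let $\overline{U}$ be its $\tau_K$-closure in $\Sep_d(K)$.
\begin{enumerate}[leftmargin=*]
\item $\overline{U}$ is open in $\Sep_d(K)$.
\item $\overline{U}$ is a union of finitely many classes, each of which is dense in $\overline{U}$.
\end{enumerate}
In particular, if $\tau_K$ is indiscrete then $K$ is bounded.
\end{thmB}

Theorem~B is proven in Section~\ref{sec:krasner}.
It gives the dichotomy in the title: a large $\ntp$ field is bounded, or else it carries a canonical field topology with a basis of definable neighborhoods.
It also gives a finiteness theorem of Tate--Shafarevich type: only finitely many \'etale $K$-algebras become isomorphic to a given one over the $\tau_K$-completion of $K$ (Corollary~\ref{cor:sha}).
When $K$ is simple, $\tau_K$ is indiscrete and we recover the theorem of Pillay and Walsberg.

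\medskip
We apply this to a conjecture of Chernikov, Kaplan, and Simon~\cite[Conj.~5.1]{CKS15}.
Motivated by work of Chatzidakis on $\pac$ fields~\cite{Cha99}, they conjectured that a $\prc$ field is $\ntp$ if and only if it is bounded, and likewise for $\ppc$ fields.
Montenegro~\cite{Mon17} proved the $\prc$ case and showed that bounded $\ppc$ fields are $\ntp$.
To our knowledge the converse for $\ppc$ fields has remained open.
We prove it in Section~\ref{sec:ppc}.

\begin{thmC}
Every $\ntp$ pseudo $p$-adically closed field is bounded.
Hence a $\ppc$ field is $\ntp$ if and only if it is bounded.
\end{thmC}

The method comes from the proof by Johnson, Tran, Walsberg, and Ye that every large field is elementarily equivalent to the fraction field of a proper henselian local domain~\cite[\S 8]{JTWY25}.
They consider elements of an elementary extension which are infinitesimal in the \'etale-open topology.
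A tuple of infinitesimals need not be an infinitesimal tuple, and they get around this by choosing each element to be infinitesimal over the earlier ones.
The elements so chosen lie in the maximal ideal of a henselian ring.
We take all infinitesimals at once.
If their sums or products spread out too far, then the same nested choice builds an array witnessing $\tp$ (Sections~\ref{sec:arrays} and~\ref{sec:inf}).
It follows that under $\ntp$ the ring generated by the infinitesimals is type-definable, and this yields $\tau_K$.

\medskip
Several other ideas are borrowed.
Pillay and Walsberg showed that classes are \'etale-open~\cite{PW23}.
Kaplan, Matthews, and Walsberg built trees of definable sets by rescaling open sets~\cite{KMW26}, and Section~\ref{sec:arrays} does the same for arrays.
The passage from infinitesimals to a ring of multipliers and a canonical topology follows the outline of Johnson's work on dp-minimal and dp-finite fields~\cite{Joh18,Joh21}, and the rescaling in Lemma~\ref{lem:mult} is modeled on his proof that definable ring topologies on $\nip$ fields are locally bounded~\cite{Joh25}.
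Johnson has announced a paper on a canonical topology for large $\nip$ fields (see the bibliography of~\cite{Joh26}).
We have not seen it, and it may well overlap with the $\nip$ case of Theorem~A.

\subsection*{A note on the scope}
We do not show that $\tau_K$ comes from valuations or orders, or that a single formula defines a basis for it.
Nor do Theorems~A and~B characterize $\ntp$ among large fields.
See Sections~\ref{sec:examples} and~\ref{sec:open}.

\section{Conventions and background}\label{sec:background}

Throughout, $K$ is a field, viewed as a structure in the language of rings, and formulas may have parameters.
Since $\ntp$ passes to reducts, our theorems also apply to fields with an $\ntp$ expansion.

\subsection{The \'etale-open topology}
An \textbf{E-set} in $K^n$ is a set of the form $\pi(Y(K))$ with $\pi \colon Y \to \Aa^n$ an \'etale morphism of $K$-varieties.
E-sets are definable, and they form a basis for the $\cE_K$-topology on $K^n$.
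This is in general not the product of the $\cE_K$-topologies on the factors.
We let $\cV_n$ be the collection of E-sets in $K^n$ that contain the origin.

\begin{fact}\label{fact:E}
\hspace{.0001cm}
\begin{enumerate}[leftmargin=*]
\item The intersection of two E-sets is an E-set.
\item If $X$ is an open subvariety of $\Aa^m$, then the preimage of an E-set in $K^n$ under a morphism $X \to \Aa^n$ is an E-set in $K^m$.
\item If $K$ is large, then every nonempty E-set in $K$ is infinite.
\end{enumerate}
\end{fact}

Parts (1) and (2) follow by taking fiber products; see \cite[Lemmas~3.3, 5.2]{JTWY24}.
Part (3) holds because a variety \'etale over $\Aa^1$ is a smooth curve and \'etale morphisms have finite fibers.

\begin{lemma}\label{lem:shrink}
Suppose that $K$ is large.
Let $U_1,\ldots,U_r \subseteq K^n$ be $\cE_K$-open, $w_i \in U_i$, and $S \subseteq K^n$ be finite.
Then there is $c \in K^\times$ with $w_i + cS \subseteq U_i$ for every $i$.
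\end{lemma}

\begin{proof}
The set of $c \in K$ with this property is $\cE_K$-open and contains $0$, so it is infinite.
\end{proof}

\subsection{Separable polynomials}
Identify monic polynomials of degree $d$ with elements of $K^d$.
Given such an $f$ and $h \in K[x]$ of degree $<d$, let $\Psi_h(f)$ be the characteristic polynomial of multiplication by $h$ on $K[x]/(f)$.
This is the classical Tschirnhaus transformation.
Each $\Psi_h \colon K^d \to K^d$ is a polynomial map of degree bounded in terms of $d$, with coefficients that are polynomials in those of $h$.

\begin{fact}\label{fact:classes}
Let $f,g \in \Sep_d(K)$.
\begin{enumerate}[leftmargin=*]
\item We have $f \sim g$ if and only if $g = \Psi_h(f)$ for some $h$.
\item The classes in $\Sep_d(K)$ are E-sets, and they are instances of a single formula.
\end{enumerate}
\end{fact}

\begin{proof}
If $\Psi_h(f)$ is separable then it is the minimal polynomial of $h$ in $K[x]/(f)$, so $h$ generates this algebra.
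Conversely, an isomorphism $K[x]/(g) \to K[x]/(f)$ sends $x$ to an element with characteristic polynomial $g$.
This proves (1) and the uniform definability in (2).
The class of $f$ is the image of the map $h \mapsto \Psi_h(f)$, restricted to the open subvariety where the value is separable.
Over $\kalg$ this is the map sending $d$ distinct elements to the monic polynomial with those roots.
Its Jacobian is a Vandermonde determinant up to sign, so it is \'etale.
\end{proof}

The openness in (2) is \cite[Thm.~4.3]{PW23}.
Note that $K$ is bounded if and only if each $\Sep_d(K)$ has finitely many classes.

\subsection{Ring topologies}
We allow ring topologies to be indiscrete.
As the closure of $\{0\}$ is an ideal, a ring topology on a field is either Hausdorff or indiscrete.
A downward directed family of subsets of $K$ containing $0$ is a neighborhood basis for a ring topology if and only if for every member $B$ and $\lambda \in K$ there is a member $B'$ such that $B'-B'$, $B' \cdot B'$, and $\lambda B'$ are contained in $B$.
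Given a ring topology on $K$, we equip $K^n$ with the product topology, so that polynomial maps are continuous.

\subsection{Model theory and infinitesimals}
A sequence of sets is \textbf{$k$-inconsistent} if any $k$ terms with distinct indices have empty intersection.
A formula $\varphi(x;y)$ has $\tp$ if for some $k$ and all $r,N$ there is an array $(b_{i,j})_{i \le r, j \le N}$ such that each sequence $(\varphi(x;b_{i,j}))_{j \le N}$ is $k$-inconsistent and $\{\varphi(x;b_{i,\eta(i)}) : i \le r\}$ is consistent for each $\eta \in \{1,\ldots,N\}^r$.
A structure is $\ntp$ if no formula has $\tp$; see~\cite{Che14}.

\medskip
Fix a sufficiently saturated elementary extension $\Kk$ of $K$.
Type-definable subsets of $\Kk^n$ are understood to be type-definable over a small set.
Given a definable $V \subseteq K^n$ we let $V(\Kk)$ be the subset of $\Kk^n$ defined by the same formula.
Following \cite[\S 8]{JTWY25}, the set of \textbf{infinitesimal} $n$-tuples is
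\[ J_n = \bigcap_{V \in \cV_n} V(\Kk). \]
We write $J$ for $J_1$.
The cartesian power $J^n$ contains $J_n$ and may be strictly larger.

\begin{fact}\label{fact:inf}
\hspace{.0001cm}
\begin{enumerate}[leftmargin=*]
\item Every definable superset of $J_n$ contains $V(\Kk)$ for some $V \in \cV_n$.
\item If $P \colon \Aa^m \to \Aa^n$ is a polynomial map over $K$ fixing the origin, then $P(J_m) \subseteq J_n$.
In particular $\lambda J = J$ for $\lambda \in K^\times$.
\end{enumerate}
\end{fact}

This is immediate from Fact~\ref{fact:E} and saturation.

\section{Arrays of open sets}\label{sec:arrays}

\textbf{From here through Section~\ref{sec:krasner}, $K$ is large and $\ntp$.}
These sections use $\ntp$ only through Lemma~\ref{lem:array}, which is a finite form of the nesting argument of \cite[\S 8]{JTWY25}.

\begin{definition}
Let $\varphi(x;y)$ be a formula with $|x| = n$ and let $k \ge 2$.
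A \textbf{$(\varphi,k)$-row} is a finite $k$-inconsistent sequence $D_1,\ldots,D_N$ of subsets of $K^n$, each defined by an instance of $\varphi$.
Given a topology on $K^n$, the row \textbf{crosses} open sets $O_1,\ldots,O_m$ if the interior of each $D_j$ meets each $O_i$.
\end{definition}

\begin{lemma}\label{lem:array}
Equip $K^n$ with an arbitrary topology, let $W$ be a nonempty open set, and fix $\varphi$ and $k$.
Then there are $N$ and nonempty open sets $O_1,\ldots,O_m \subseteq W$ which are not crossed by any $(\varphi,k)$-row of length $N$.
\end{lemma}

\begin{proof}
Suppose not, and fix $N$.
We choose $(\varphi,k)$-rows $(D_{i,j})_{j \le N}$ for $i = 1,2,\ldots$ so that
\[ O_\eta = W \cap \bigcap_{i \le r} \operatorname{int} D_{i,\eta(i)} \]
is nonempty for all $r$ and $\eta \in \{1,\ldots,N\}^r$.
Once $r$ rows are chosen, let the next be any row of length $N$ crossing the finitely many sets $O_\eta$.
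This shows that $\varphi$ has $\tp$.
\end{proof}

For a ring topology we can move the sets $O_i$ onto any \'etale-open set.

\begin{lemma}\label{lem:array2}
Equip $K$ with a ring topology, let $U \subseteq K^n$ be nonempty and $\cE_K$-open, and fix $\varphi$ and $k$.
Then there are $N$ and open sets $O_1,\ldots,O_m \subseteq K^n$, each meeting $U$, which are not crossed by any $(\varphi,k)$-row of length $N$.
\end{lemma}

\begin{proof}
Let $\psi(x;y,u,a)$ be $\varphi(u + ax;y)$.
Apply Lemma~\ref{lem:array} to $\psi$ and $W = K^n$ to get $N$ and $O'_1,\ldots,O'_m$.
Fix $t_i \in O'_i$ and $u \in U$.
By Lemma~\ref{lem:shrink} there is $a \in K^\times$ with $u + at_i \in U$ for all $i$.
Put $O_i = u + aO'_i$.
The map $x \mapsto u + ax$ is a homeomorphism, so it pulls a $(\varphi,k)$-row crossing the $O_i$ back to a $(\psi,k)$-row crossing the $O'_i$.
\end{proof}

\section{The ring generated by the infinitesimals}\label{sec:inf}

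The set $J$ need not be closed under addition or multiplication.
We show that it is closed under both in a coarse sense, and then turn this into an exact statement.

\subsection{Coarse containment}

\begin{definition}
A finite or infinite sequence is \textbf{$(Y,k)$-spread} if no translate of $Y$ contains $k$ terms with distinct indices.
Given type-definable $X,Y \subseteq \Kk^n$, we write $X \preccurlyeq Y$ if for all $k$ and all definable $Y' \supseteq Y$ there is no infinite $(Y',k)$-spread sequence in $X$.
\end{definition}

If $Y$ is definable then being $(Y,k)$-spread is a first-order property of finite sequences.
It is preserved by translating the sequence and by shrinking $Y$.

\begin{lemma}\label{lem:coarse}
Let $X,Y,Z,X_i,Y_i$ be type-definable subsets of $\Kk^n$.
\begin{enumerate}[leftmargin=*]
\item If $X \preccurlyeq Y$, $Y' \supseteq Y$ is definable, and $k \ge 2$, then there are $N$ and a definable $X' \supseteq X$ containing no $(Y',k)$-spread sequence of length $N$.
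\item If $X \subseteq Y$ then $X \preccurlyeq Y$.
If $X \preccurlyeq Y \preccurlyeq Z$ then $X \preccurlyeq Z$.
\item If $X \preccurlyeq Y$ and $T \colon \Kk^n \to \Kk^m$ is linear then $T(X) \preccurlyeq T(Y)$.
\item If $X_1 \preccurlyeq Y_1$ and $X_2 \preccurlyeq Y_2$ then $X_1 + X_2 \preccurlyeq Y_1 + Y_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds by saturation, and the first claim of (2) is clear.
For the second, fix a definable $Z' \supseteq Z$ and $k$.
By (1) there are $N$ and a definable $Y' \supseteq Y$ containing no $(Z',k)$-spread sequence of length $N$.
Any infinite sequence in $X$ has $N$ terms in a translate of $Y'$, and so it has $k$ terms in a translate of $Z'$.
For (3), note that the preimage of a definable superset of $T(Y)$ is a definable superset of $Y$.

\medskip
For (4) it is enough, by (2), to show that $X \preccurlyeq Y$ implies $X + Z \preccurlyeq Y + Z$.
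By saturation any definable superset of $Y + Z$ contains $Y' + Z$ for some definable $Y' \supseteq Y$.
Given $x_j \in X$ and $z_j \in Z$ for $j \in \Nn$, some $k$ of the $x_j$ lie in a translate of $Y'$, and the corresponding $x_j + z_j$ lie in a translate of $Y' + Z$.
\end{proof}

\subsection{Sums and products of infinitesimals}

\begin{lemma}\label{lem:sum}
We have $J_n + J_n \preccurlyeq J_n$.
\end{lemma}

\begin{proof}
Otherwise there are $V_0 \in \cV_n$ and $k$ such that $J_n + J_n$ contains an infinite $(V_0(\Kk),k)$-spread sequence.
As $K \preceq \Kk$, for every $V \in \cV_n$ the set $V + V \subseteq K^n$ contains $(V_0,k)$-spread sequences of every finite length.
We contradict Lemma~\ref{lem:array} for the $\cE_K$-topology, with $W = -V_0$.

\medskip
Fix $N$ and nonempty $\cE_K$-open $O_1,\ldots,O_m \subseteq W$, and fix $s_i \in O_i$.
Choose $V \in \cV_n$ such that $s_i + V \subseteq O_i$ and $-s_i + V \subseteq V_0$ for all $i$.
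Take $\varepsilon_j,\varepsilon'_j \in V$ for $j \le N$ such that the sums $u_j = \varepsilon_j + \varepsilon'_j$ are $(V_0,k)$-spread.
The sets $D_j = u_j - V_0$ are open and uniformly definable.
They are $k$-inconsistent, since $x \in D_j$ means $u_j \in x + V_0$.
Finally $s_i + \varepsilon_j \in O_i \cap D_j$, as $u_j - (s_i + \varepsilon_j) = -s_i + \varepsilon'_j \in V_0$.
So this row crosses the $O_i$.
\end{proof}

\begin{lemma}\label{lem:mult}
If $a \in J$ then $aJ \preccurlyeq J$.
\end{lemma}

\begin{proof}
Otherwise, as above, there are $V_0 \in \cV_1$ and $k$ with the following property: for all $V \in \cV_1$ and $N$ there are $c,\varepsilon_1,\ldots,\varepsilon_N \in V$ such that $c\varepsilon_1,\ldots,c\varepsilon_N$ is $(V_0,k)$-spread.
We contradict Lemma~\ref{lem:array} for the $\cE_K$-topology, with $W = K$.

\medskip
Fix $N$, nonempty $\cE_K$-open $O_1,\ldots,O_m$, and $s_i \in O_i$.
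Choose $V \in \cV_1$ such that $s_i + V \subseteq O_i$ and $-s_iV \subseteq V_0$ for all $i$, and take $c,\varepsilon_1,\ldots,\varepsilon_N \in V$ as above.
The sets
\[ D_j = \{ x \in K : c\varepsilon_j - cx \in V_0 \} \]
are open, uniformly definable, and $k$-inconsistent.
We have $s_i + \varepsilon_j \in O_i \cap D_j$ as $-cs_i \in V_0$.
\end{proof}

We now define the ring of multipliers
\[ \cO = \{ a \in \Kk : aJ \preccurlyeq J \}. \]

\begin{lemma}\label{lem:O}
The set $\cO$ is a subring of $\Kk$ containing $K$ and $J$.
If $a_1,\ldots,a_r \in \cO$ then $a_1J + \cdots + a_rJ \preccurlyeq J$.
\end{lemma}

\begin{proof}
The second claim follows from Lemmas~\ref{lem:coarse} and~\ref{lem:sum}.
For $a,b \in \cO$ we get $(a+b)J \subseteq aJ + bJ \preccurlyeq J$ and $abJ \preccurlyeq aJ \preccurlyeq J$.
Finally $K \subseteq \cO$ by Fact~\ref{fact:inf} and $J \subseteq \cO$ by Lemma~\ref{lem:mult}.
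\end{proof}

\subsection{The ideal generated by $J$}
Let $I = J \cdot (J - J)$.
By saturation $I$ is the intersection of the sets $V^\sharp(\Kk)$ for $V \in \cV_1$.
In particular $I$ is type-definable over $K$.

\begin{proposition}\label{prop:ideal}
The ideal of $\cO$ generated by $J$ is equal to $I$.
\end{proposition}

\begin{proof}
Clearly $I$ is contained in this ideal.
Conversely, let $x = a_1\varepsilon_1 + \cdots + a_r\varepsilon_r$ with $a_i \in \cO$ and $\varepsilon_i \in J$.
Fix $V \in \cV_1$.
We must show that $x \in V^\sharp(\Kk)$.

\medskip
There are distinct $\lambda_0,\lambda_1,\ldots \in K$ such that
\begin{equation}\label{eq:lambda}
(\lambda_j - \lambda_l)^{-1} \in V \quad \text{whenever } l < j.
\end{equation}
Indeed, given $\lambda_0,\ldots,\lambda_{j-1}$, consider the set of $t \in K$ such that $1 - t\lambda_l \ne 0$ and $t/(1 - t\lambda_l) \in V$ for all $l < j$.
This is an E-set containing $0$, so it contains some $t \ne 0$, and we take $\lambda_j = 1/t$.

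\medskip
Each $\lambda_jx$ lies in $a_1J + \cdots + a_rJ$.
By Lemma~\ref{lem:O} two of these elements lie in a common translate of $V(\Kk)$.
Thus $(\lambda_j - \lambda_l)x \in V(\Kk) - V(\Kk)$ for some $l < j$, and \eqref{eq:lambda} gives $x \in V^\sharp(\Kk)$.
\end{proof}

The next proof uses the difference between $J^3$ and $J_3$ in an essential way.

\begin{proposition}\label{prop:I}
We have $I^n \preccurlyeq J_n$ for every $n \ge 1$, where $I^n$ is the cartesian power.
\end{proposition}

\begin{proof}
Let $\iota_1,\ldots,\iota_n \colon \Kk \to \Kk^n$ be the coordinate axes.
Each $\iota_i(J)$ is contained in $J_n$.
So if $X \preccurlyeq J$ then Lemmas~\ref{lem:coarse} and~\ref{lem:sum} give
\[ X^n = \iota_1(X) + \cdots + \iota_n(X) \preccurlyeq J_n + \cdots + J_n \preccurlyeq J_n. \]
In particular $J^3 \preccurlyeq J_3$, and it suffices to prove that $I \preccurlyeq J$.

\medskip
Let $P(a,b,c) = a(b-c)$, so that $I = P(J^3)$.
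Suppose that $V \in \cV_1$ and $(x_j)_{j \in \Nn}$ is a sequence in $J^3$ such that $(P(x_j))_{j \in \Nn}$ is $(V(\Kk),k)$-spread.
By Ramsey's theorem and saturation we may take $(x_j)_{j \in \Nn}$ to be indiscernible over $K$.
As $J^3 \preccurlyeq J_3$, for all $U \in \cV_3$ and $r$ some $r$ terms of this sequence lie in a translate of $U(\Kk)$.
By indiscernibility the first $r$ terms do.
By saturation there is $\delta = (\delta_1,\delta_2,\delta_3)$ such that $x_j - \delta \in J_3$ for every $j$.
The coordinates of $\delta = x_0 - (x_0 - \delta)$ lie in $J - J \subseteq \cO$.

\medskip
Write $x_j - \delta = (\alpha_j,\beta_j,\gamma_j)$.
Then
\[ P(x_j) - P(\delta) = \delta_1(\beta_j - \gamma_j) + (\delta_2 - \delta_3)\alpha_j + \alpha_j(\beta_j - \gamma_j). \]
Since $(\alpha_j,\beta_j,\gamma_j)$ is an infinitesimal \emph{tuple}, $\beta_j - \gamma_j$, $\alpha_j$, and $\alpha_j(\beta_j - \gamma_j)$ are in $J$ by Fact~\ref{fact:inf}.
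Hence $\delta_1J + (\delta_2 - \delta_3)J + J$ contains an infinite $(V(\Kk),k)$-spread sequence.
This contradicts Lemma~\ref{lem:O}.
\end{proof}

\section{The canonical topology}\label{sec:topology}

Theorem~A is the conjunction of Propositions~\ref{prop:ring} and~\ref{prop:field}.

\begin{proposition}\label{prop:ring}
The sets $V^\sharp$ for $V \in \cV_1$ form a neighborhood basis at $0$ for a non-discrete ring topology $\tau_K$ on $K$.
It is the finest ring topology coarser than the $\cE_K$-topology.
\end{proposition}

\begin{proof}
The family is downward directed.
By Proposition~\ref{prop:ideal} the sets $I - I$, $I \cdot I$, and $\lambda I$ for $\lambda \in K$ are contained in $I$.
Saturation turns these inclusions into the axioms for a basis of a ring topology.
Any $V \in \cV_1$ contains some $t \ne 0$, and $V^\sharp$ contains the infinite E-set $tV$.
So $\tau_K$ is non-discrete and coarser than the $\cE_K$-topology.
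In any ring topology coarser than the $\cE_K$-topology, each neighborhood of $0$ contains $V^\sharp$ for some $V \in \cV_1$, by continuity of $(a,b,c) \mapsto a(b-c)$.
\end{proof}

Neighborhoods for $\tau_K$ can be much larger than \'etale-open neighborhoods.
The following lemma bounds the discrepancy.

\begin{lemma}\label{lem:ball}
For all $V \in \cV_n$ and $k \ge 2$ there are $k' \ge 2$ and a definable $\tau_K$-neighborhood $B$ of the origin in $K^n$ such that any sequence of $k'$ elements of $B$ has $k$ terms in a translate of $V$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:coarse}(1) to Proposition~\ref{prop:I}.
By saturation, the resulting definable superset of $I^n$ contains $B(\Kk)$, where $B = (V_1^\sharp)^n$ for some $V_1 \in \cV_1$.
The conclusion holds in $\Kk$ and is first-order, so it holds in $K$.
\end{proof}

\begin{proposition}\label{prop:field}
If $\tau_K$ is not indiscrete then it is a field topology.
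\end{proposition}

\begin{proof}
As $\tau_K$ is Hausdorff we have $-1 \notin I$.
Fix $x \in I$.
We show that $(1+x)^{-1} \in \cO$.
Then $(1+x)^{-1} - 1 = -x(1+x)^{-1}$ lies in $I$.
By saturation it follows that inversion is continuous at $1$, and hence on $K^\times$.

\medskip
Suppose that $(1+x)^{-1} \notin \cO$.
Then there are $V \in \cV_1$, $k$, and $\varepsilon_0,\varepsilon_1,\ldots \in J$ such that the $\varepsilon_j/(1+x)$ are $(V(\Kk),k)$-spread.
With $B$ and $k'$ as in Lemma~\ref{lem:ball}, they are also $(B(\Kk),k')$-spread.
Now $x$ and the $\varepsilon_j$ lie in $I$.
So for every $N$ and every $\tau_K$-neighborhood $C \subseteq K$ of $0$ there are $y,\eta_1,\ldots,\eta_N \in C$ such that $1 + y \ne 0$ and the $\eta_j/(1+y)$ are $(B,k')$-spread.

\medskip
We contradict Lemma~\ref{lem:array} for $\tau_K$, with $W$ the interior of $-B$.
Fix $N$, nonempty open $O_1,\ldots,O_m \subseteq W$, and $s_i \in O_i$.
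Choose $C$ with $s_i + s_iC + C \subseteq O_i$ for all $i$, and take $y,\eta_1,\ldots,\eta_N \in C$ as above.
The sets $D_j = \eta_j - (1+y)B$ are uniformly definable.
They are $k'$-inconsistent, since $z \in D_j$ means $\eta_j/(1+y) \in z/(1+y) + B$.
The point $\eta_j + (1+y)s_i$ lies in $O_i$ and in the open subset $\eta_j + (1+y)W$ of $D_j$.
So this row crosses the $O_i$.
\end{proof}

\section{The topology $\tau_K$ separates inconsistent families}\label{sec:separate}

In a large simple field no definable set with $\cE_K$-interior divides~\cite[Thm.~B]{KMW26}.
This fails for $\ntp$ fields such as $\Qq_p$.
We show that the failure is always visible to $\tau_K$.

\begin{theorem}\label{thm:separate}
Let $\cD$ be a $k$-inconsistent collection of $\cE_K$-open subsets of $K^n$, all defined by instances of one formula.
Let $U \subseteq K^n$ be nonempty and $\cE_K$-open.
Then there are $\tau_K$-open sets $O_1,\ldots,O_m$, each meeting $U$, such that only finitely many members of $\cD$ meet every $O_i$.
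\end{theorem}

\begin{proof}
Suppose otherwise.
We use $\ntp$ twice, first with $\tau_K$ and then with the $\cE_K$-topology.

\begin{Claim*}
Let $S \subseteq K^n$ be finite, $V \in \cV_n$, and $N \ge 2$.
Then there are $c \in K^\times$, $\delta \in K^n$, and distinct $D_1,\ldots,D_N \in \cD$ such that $D_j$ meets $\delta + c(s + V)$ for all $j \le N$ and $s \in S$.
\end{Claim*}

\begin{proof}[Proof of the claim]
Suppose that $S,V,N$ is a counterexample.
By Lemma~\ref{lem:ball} there are $k'$ and a definable $\tau_K$-neighborhood $B$ of the origin such that any $k'$ elements of $B$ include $N$ in a translate of $V$.
For $D \in \cD$ and $c \in K^\times$ let
\[ D[c] = \{ w - cb : w \in K^n, \ w + cS \subseteq D, \ b \in B \}. \]
As $S$ and $B$ are fixed, the sets $D[c]$ are instances of one formula $\varphi$.

\medskip
We check that $D_1[c] \cap \cdots \cap D_{k'}[c]$ is empty for distinct $D_1,\ldots,D_{k'} \in \cD$.
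Suppose it contains $z$.
Then there are $b_j \in B$ with $z + cb_j + cS \subseteq D_j$.
Some $N$ of the $b_j$ lie in a translate $e + V$.
For these $j$ and every $s \in S$, the point $z + cb_j + cs$ lies in both $D_j$ and $(z + ce) + c(s + V)$.
This contradicts the choice of $S,V,N$.

\medskip
Now fix $r$ and $\tau_K$-open sets $O_1,\ldots,O_m$, each meeting $U$.
By assumption there are distinct $D_1,\ldots,D_r \in \cD$ and points $w_{i,j} \in O_i \cap D_j$.
By Lemma~\ref{lem:shrink} there is $c \in K^\times$ with $w_{i,j} + cS \subseteq D_j$ for all $i,j$.
Then $D_j[c]$ contains the $\tau_K$-neighborhood $w_{i,j} - cB$ of $w_{i,j}$.
So $D_1[c],\ldots,D_r[c]$ is a $(\varphi,k')$-row crossing the $O_i$.
This contradicts Lemma~\ref{lem:array2}.
\end{proof}

Fix $N \ge 2$, nonempty $\cE_K$-open sets $O_1,\ldots,O_m \subseteq K^n$, and $s_i \in O_i$.
Choose $V \in \cV_n$ with $s_i + V \subseteq O_i$ for all $i$, and apply the claim to $S = \{s_1,\ldots,s_m\}$.
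The sets $\{x : \delta + cx \in D_j\}$ for $j \le N$ are $\cE_K$-open and $k$-inconsistent, and each meets every $O_i$.
They are instances of a formula depending only on $\cD$.
This contradicts Lemma~\ref{lem:array}.
\end{proof}

\begin{corollary}\label{cor:divide}
The following are equivalent.
\begin{enumerate}[leftmargin=*]
\item The topology $\tau_K$ is indiscrete.
\item For all $n$ and $k$, every $k$-inconsistent uniformly definable collection of nonempty $\cE_K$-open subsets of $K^n$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:separate} shows that (1) implies (2).
If (1) fails then $1 \notin V^\sharp$ for some $V \in \cV_1$.
Take $\lambda_0,\lambda_1,\ldots$ as in \eqref{eq:lambda}.
Then $\lambda_j - \lambda_l \notin V - V$ for $l < j$, so the sets $\lambda_j + V$ are pairwise disjoint.
\end{proof}

\section{Krasner's lemma for large $\ntp$ fields}\label{sec:krasner}

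In this section we prove Theorem~B.
Topological terms refer to $\tau_K$ and to the topology it induces on $\Sep_d(K)$.
Note that $\Sep_d(K)$ is open in $K^d$ when $\tau_K$ is Hausdorff.

\begin{lemma}\label{lem:homog}
Suppose that $f \sim g$ and $O$ is a neighborhood of $g$ in $\Sep_d(K)$.
Then $f$ has a neighborhood $O'$ in $\Sep_d(K)$ such that every class meeting $O'$ meets $O$.
Hence the closure of a class is a union of classes.
\end{lemma}

\begin{proof}
This is trivial when $\tau_K$ is indiscrete.
Otherwise take $h$ with $\Psi_h(f) = g$, let $O'$ be $\Psi_h^{-1}(O) \cap \Sep_d(K)$, and apply Fact~\ref{fact:classes}(1).
\end{proof}

\begin{proposition}\label{prop:locfin}
Every $f \in \Sep_d(K)$ has a neighborhood meeting only finitely many classes.
\end{proposition}

\begin{proof}
By Fact~\ref{fact:classes}(2) we may apply Theorem~\ref{thm:separate} with $\cD$ the collection of all classes and $U$ the class of $f$.
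We get open sets $O_1,\ldots,O_m$, each containing some $g_i \sim f$, such that only finitely many classes meet them all.
By Lemma~\ref{lem:homog} there is a neighborhood of $f$ such that any class meeting it meets every $O_i$.
\end{proof}

\begin{proposition}\label{prop:symm}
Let $U_0,U_1$ be classes.
If $U_0$ meets $\overline{U_1}$ then $\overline{U_0} = \overline{U_1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:homog} we have $U_0 \subseteq \overline{U_1}$, and it is enough to show that $U_1$ meets $\overline{U_0}$.
Suppose not.
Then $\tau_K$ is Hausdorff.
Fix $f_1 \in U_1$ and an open neighborhood $W \subseteq \Sep_d(K)$ of $f_1$ which is disjoint from $U_0$.

\medskip
Let $e$ bound the degrees of the maps $\Psi_h$.
By continuity of the ring operations there is a neighborhood $C \subseteq K$ of $0$ such that any polynomial map $K^d \to K^d$ of degree $\le e$, with no constant term and with coefficients in $C$, sends $C^d$ into $W - f_1$.

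\begin{Claim*}
If $g \in U_1$ then $g + cC^d$ is disjoint from $U_0$ for all $c$ in some neighborhood of $0$.
\end{Claim*}

\begin{proof}[Proof of the claim]
Take $h$ with $\Psi_h(g) = f_1$.
The map $x \mapsto \Psi_h(g + cx) - f_1$ has no constant term, and its coefficients lie in $C$ when $c$ is close to $0$.
For such $c$ we get $\Psi_h(g + cC^d) \subseteq W$.
By Fact~\ref{fact:classes}(1), $\Psi_h$ sends no element of $U_0$ into $W$.
\end{proof}

Choose definable neighborhoods $A,B \subseteq K$ of $0$ with $B - B \subseteq C$ and $A \cdot A \subseteq B$.
For $c,c' \in K^\times$ let
\[ T(c,c') = (U_0 + cA^d) \setminus (U_0 + c'B^d). \]
These sets are instances of one formula $\varphi$.
Fix $N$ and open sets $O_1,\ldots,O_m \subseteq K^d$ containing points $u_1,\ldots,u_m \in U_0$, respectively.
We build a $(\varphi,2)$-row of length $N$ crossing the $O_i$, contradicting Lemma~\ref{lem:array2}.

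\medskip
Suppose that $c_l,c'_l$ have been chosen for $l < j$.
Choose $c_j \ne 0$ with $c_j/c'_l \in A$ for all $l < j$.
As $u_i \in \overline{U_1}$ there is $g_i \in U_1 \cap O_i$ in the interior of $u_i + c_jA^d$.
By the claim there is $c'_j \ne 0$ such that $g_i + c'_jC^d$ is disjoint from $U_0$ for every $i$.
Then $g_i + c'_jB^d$ is disjoint from $U_0 + c'_jB^d$.
So each $g_i$ is an interior point of $T(c_j,c'_j)$.
For $l < j$ we have
\[ T(c_j,c'_j) \subseteq U_0 + c_jA^d \subseteq U_0 + c'_lB^d, \]
and so $T(c_j,c'_j)$ is disjoint from $T(c_l,c'_l)$.
This completes the construction.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Lemma~\ref{lem:homog}, $\overline{U}$ is a union of classes.
By Proposition~\ref{prop:symm} each of them has closure $\overline{U}$.
In particular each meets every neighborhood of a given point of $U$, so there are finitely many by Proposition~\ref{prop:locfin}.
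This proves (2).

\medskip
Now fix $f \in \overline{U}$, and let $U_0$ be its class.
Take a neighborhood $O$ of $f$ meeting finitely many classes.
After shrinking $O$ we may suppose that $f$ lies in the closure of each class $U_1$ that meets $O$.
For such $U_1$, Proposition~\ref{prop:symm} gives $\overline{U_1} = \overline{U_0} = \overline{U}$.
Hence $O \subseteq \overline{U}$, which proves (1).
If $\tau_K$ is indiscrete then $\overline{U} = \Sep_d(K)$, so (2) shows that $K$ is bounded.
\end{proof}

Let $\widehat{K}$ be the Hausdorff completion of $(K,\tau_K)$.
It is a topological $K$-algebra, and it is the zero ring when $\tau_K$ is indiscrete.

\begin{corollary}\label{cor:sha}
Let $L_0$ be an \'etale $K$-algebra of degree $d$.
Up to isomorphism, there are only finitely many \'etale $K$-algebras $L$ of degree $d$ with $L \otimes_K \widehat{K} \cong L_0 \otimes_K \widehat{K}$ as $\widehat{K}$-algebras.
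\end{corollary}

\begin{proof}
The indiscrete case is boundedness, so suppose that $\tau_K$ is Hausdorff.
As $K$ is infinite we can write $L_0 = K[x]/(f)$ with $f \in \Sep_d(K)$.
Given $L$ as in the statement, some element of $L \otimes_K \widehat{K}$ has characteristic polynomial $f$.
Approximating it by elements of $L$, we see that the class corresponding to $L$ meets every neighborhood of $f$.
Apply Proposition~\ref{prop:locfin}.
\end{proof}

\section{$\ntp$ pseudo $p$-adically closed fields are bounded}\label{sec:ppc}

We prove Theorem~C.
The standing assumption that $K$ is $\ntp$ is now dropped.

\subsection{Background on $\ppc$ fields}
Fix a prime $p$.
A \textbf{$p$-adic valuation} on a field of characteristic zero is a valuation with residue field $\Ff_p$ such that $v(p)$ is the least positive element of the value group.
We write $v(p) = 1$.
A \textbf{$p$-adic closure} of $K$ is an algebraic extension of $K$ elementarily equivalent to $\Qq_p$.
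Fact~\ref{fact:padic} collects standard results from~\cite{PR84}.

\begin{fact}\label{fact:padic}
A field is elementarily equivalent to $\Qq_p$ if and only if it has a henselian $p$-adic valuation whose value group is a $\Zz$-group.
This valuation is unique, and it does not extend to a $p$-adic valuation on any proper algebraic extension.
Such a field is large and bounded.
\end{fact}

A field $K$ of characteristic zero is $\ppc$ if every smooth geometrically integral $K$-variety with a point in each $p$-adic closure of $K$ has a $K$-point~\cite{Gro87,HJ88}.
This includes the $\pac$ fields of characteristic zero, which have no $p$-adic closures.
Every $\ppc$ field is large: a smooth geometrically integral curve with a $K$-point still has points in every $p$-adic closure after finitely many points are removed.

\medskip
\textbf{For the rest of this section $K$ is $\ppc$.}
Let $R$ be the intersection of the valuation rings of all $p$-adic valuations on $K$, with $R = K$ if there are none.
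Fix a prime $\ell \ne p$ and let $g(u) = u^p - u + 1$.
If $v$ is a $p$-adic valuation then $g(a)$ has residue $1$ when $v(a) \ge 0$, and $v(g(a)) = p\,v(a)$ when $v(a) < 0$.
So if $K$ has a $p$-adic valuation, then $1/g(a)$ and $a/g(a)$ lie in $R$ for all $a \in K$.
Taking $\lambda = \prod_i a_i/g(a_i)$ in that case, and $\lambda = 1$ otherwise, we see that
\begin{equation}\label{eq:directed}
\text{for any } a_1,\ldots,a_r \in K^\times \text{ there is } \lambda \in K^\times \text{ with } \lambda R \subseteq a_1R \cap \cdots \cap a_rR.
\end{equation}

The next two lemmas are essentially known; compare~\cite{Gro87,Mon17}.
The first combines Julia Robinson's definition of $\Zz_p$ with a variant of the Kochen operator.

\begin{lemma}\label{lem:integral}
\hspace{.0001cm}
\begin{enumerate}[leftmargin=*]
\item The ring $R$ is definable.
\item Let $Z$ be a smooth geometrically integral $K$-variety with regular functions $z_1,\ldots,z_r$.
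Suppose that over each $p$-adic closure of $K$ there is a point of $Z$ at which every $z_i$ is integral.
Then there is a point of $Z(K)$ at which every $z_i$ takes a value in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z$ in a field of characteristic zero, let $\Gamma_z$ be the curve in the variables $u,y$ given by
\[ y^\ell = 1 + pz^\ell + \frac{p}{g(u)}, \qquad y \ne 0 \ne g(u). \]
The polynomial $g$ is separable, so the right side has simple poles and $\Gamma_z$ is geometrically integral.
Suppose the field has a $p$-adic valuation $v$.
If $v(z) < 0$ then the right side has value $1 + \ell v(z)$ for every $u$.
This is not divisible by $\ell$, so $\Gamma_z$ has no rational point.
If $v(z) \ge 0$ and $v$ is henselian, then $\Gamma_z$ has a rational point with $u = 0$.

\medskip
For (2), let $Z'$ be the variety of tuples $(P,Q_1,\ldots,Q_r)$ with $P \in Z$ and $Q_i \in \Gamma_{z_i(P)}$.
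It is \'etale over $Z \times \Aa^r$.
So $Z' \to Z$ is smooth with geometrically integral fibers, and $Z'$ is smooth and geometrically integral.
It has a point in each $p$-adic closure, and hence a $K$-point.
The image of this point in $Z(K)$ is as required.
The same argument shows that $z \in K$ lies in $R$ if and only if $\Gamma_z(K)$ is nonempty, which gives (1).
\end{proof}

\begin{lemma}\label{lem:closures}
Every $p$-adic closure of $K$ is a henselization of a $p$-adic valuation on $K$.
\end{lemma}

\begin{proof}
Let $F$ be a $p$-adic closure and $v$ the $p$-adic valuation it induces on $K$.
Fix $a \in K^\times$ and $n \ge 1$.
Apply Lemma~\ref{lem:integral}(2) to the functions $a/y^n$ and $p^ny^n/a$ on $\Aa^1 \setminus \{0\}$.
The hypothesis holds because the value groups of the closures are $\Zz$-groups.
We get $y \in K^\times$ with $0 \le v(a) - n\,v(y) \le n$.
Hence the value group of $v$ is a $\Zz$-group.
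Now $F$ contains a henselization of $v$, and is equal to it by Fact~\ref{fact:padic}.
\end{proof}

\subsection{Counting valuations and identifying the topology}

\begin{lemma}\label{lem:finite}
If $K$ is $\ntp$ then $K$ has only finitely many $p$-adic valuations.
\end{lemma}

\begin{proof}
Each $p$-adic valuation $v$ gives a residue map $\rho_v \colon R \to \Ff_p$, and $pR$ is the intersection of the kernels.
So the interpretable ring $R/pR$ satisfies $x^p = x$.
If $v \ne w$ then some $a$ lies in exactly one of the two valuation rings, and $\rho_v,\rho_w$ take the values $0$ and $1$ on $1/g(a)$ in some order.
Thus the kernels are distinct maximal ideals.

\medskip
Suppose there are $p$-adic valuations $v_1,\ldots,v_m$ with $m$ arbitrarily large.
By the Chinese remainder theorem there are $a_1,\ldots,a_m \in R$ such that $\rho_{v_i}(a_j)$ is $1$ for $i = j$ and $0$ otherwise.
The elements $a_i^{p-1}\prod_{j \ne i}(1 - a_j^{p-1})$ give $m$ non-zero pairwise orthogonal idempotents of $R/pR$.
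Take $m = N^r$, list these idempotents as $e_\eta$ for $\eta \in \{1,\ldots,N\}^r$, and let $b_{i,j}$ be the sum of the $e_\eta$ with $\eta(i) = j$.
Consider the formula $x \ne 0 \wedge x = xy$ in $R/pR$.
Its instances at $b_{i,1},\ldots,b_{i,N}$ are pairwise inconsistent, and $e_\eta$ satisfies its instance at $b_{i,\eta(i)}$ for every $i$.
So this formula has $\tp$.
\end{proof}

\begin{lemma}\label{lem:Radic}
Suppose that $K$ has only finitely many $p$-adic valuations.
Then for every $V \in \cV_1$ there is $\lambda \in K^\times$ with $\lambda R \subseteq V^\sharp$.
\end{lemma}

\begin{proof}
After shrinking $V$ we may write $V = \pi(Y(K))$, where $Y$ is a connected curve, $\pi \colon Y \to \Aa^1$ is \'etale, and $\pi(y_0) = 0$ for some $y_0 \in Y(K)$.
Then $Y$ is geometrically integral.
For $x \in K$ let
\[ Y_x = \{ (y,y') \in Y \times Y : \pi(y) - \pi(y') = x \}. \]
This curve is \'etale over $\Aa^1$, and $x \in V - V$ if and only if $Y_x$ has a $K$-point.

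\medskip
Let $\Sigma \subseteq \kalg$ be the finite set of finite branch points of the Galois closure of $\pi$ over $\kalg$.
If $x \notin \Sigma - \Sigma$ then the Galois closures of $\pi$ and $\pi + x$ have no finite branch point in common.
As $\Aa^1$ is geometrically simply connected in characteristic zero, they are linearly disjoint.
So $Y_x$ is geometrically integral.

\medskip
By Lemma~\ref{lem:closures} the $p$-adic closures of $K$ are, up to isomorphism, finitely many henselizations $F_1,\ldots,F_m$.
Each $\pi(Y(F_i))$ is a neighborhood of $0$ in the valuation topology, since $F_i$ is henselian and $\pi$ is \'etale.
Since $F_i$ has the same value group as $K$, \eqref{eq:directed} gives $\mu \in K^\times$ with $\mu R \subseteq \pi(Y(F_i))$ for all $i$.
If $x \in \mu R$ then $Y_x$ has a point $(y,y_0)$ over each $F_i$.
Hence $V - V$ contains $\mu R \setminus (\Sigma - \Sigma)$.

\medskip
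Let $r = |\Sigma - \Sigma|$, choose distinct non-zero $t_0,\ldots,t_r \in V$, and use \eqref{eq:directed} to choose $\lambda \ne 0$ with $\lambda R \subseteq t_i\mu R$ for all $i$.
If $x \in \lambda R$ is non-zero then the $x/t_i$ are distinct elements of $\mu R$, so one of them lies in $V - V$.
Thus $x \in V^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Bounded $\ppc$ fields are $\ntp$ by~\cite{Mon17}, so we only need to prove the first claim.
Suppose that $K$ is $\ntp$ and has infinitely many separable extensions of degree $d$.
By Lemmas~\ref{lem:closures} and~\ref{lem:finite}, $K$ has finitely many $p$-adic closures $F_1,\ldots,F_m$ up to isomorphism, and each is bounded.
So there are $f \in \Sep_d(K)$ and infinitely many pairwise non-isomorphic extensions $L$ of degree $d$ such that
\[ L \otimes_K F_i \cong F_i[x]/(f) \quad \text{for } i = 1,\ldots,m. \]
By Proposition~\ref{prop:locfin} and Lemma~\ref{lem:Radic} there is $\lambda \in K^\times$ such that $f + \lambda R^d$ meets only finitely many classes.

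\medskip
Fix one of the extensions $L$, view it as an affine space over $K$, and let $\chi$ be the characteristic polynomial map.
Let $Z$ be the open subvariety on which $\chi$ is separable, and let $z_1,\ldots,z_d$ be the coefficients of $(\chi - f)/\lambda$.
Over each $F_i$ there is a point of $Z$ with $\chi = f$, and there every $z_j$ vanishes.
By Lemma~\ref{lem:integral}(2) some generator of $L$ has characteristic polynomial in $f + \lambda R^d$.
So $f + \lambda R^d$ meets infinitely many classes, a contradiction.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

\subsection{Henselian fields}
Suppose that $K$ is not separably closed and has a non-trivial henselian valuation.
Then the $\cE_K$-topology is the valuation topology~\cite{JTWY24}.
So when $K$ is $\ntp$, $\tau_K$ is the valuation topology and Theorem~B reduces to Krasner's lemma.
The Hahn fields $\Cc(\!(t^\Gamma)\!)$ are $\nip$~\cite{AJ24}, and are unbounded when $\Gamma/2\Gamma$ is infinite.
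Hence the Hausdorff alternative cannot be omitted from the dichotomy.
The field $\Qq(\!(t)\!)$ satisfies the conclusions of Theorems~A and~B, but it interprets $\Qq$ and so has $\tp$.

\subsection{$\pac$ fields}
Suppose that $K$ is $\pac$ of characteristic zero.
By Lemma~\ref{lem:Radic} we have $V^\sharp = K$ for all $V \in \cV_1$.
If $K$ is pseudofinite then both classes in $\Sep_2(K)$ are dense, so the finite ambiguity in Theorem~B is necessary.
If $K$ is unbounded then the conclusion of Theorem~B fails, so $\ntp$ cannot be dropped.

\subsection{Bounded $\ppc$ fields}
Suppose that $K$ is bounded and $\ppc$, with $R$ and $\ell$ as in Section~\ref{sec:ppc}.
The set of $z$ such that $1 + pz^\ell$ is a non-zero $\ell$th power is an E-set which contains $0$ and is contained in $R$.
So the ring topology with basic neighborhoods $\lambda R$, for $\lambda \in K^\times$, is coarser than the $\cE_K$-topology.
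By Proposition~\ref{prop:ring} and Lemmas~\ref{lem:finite} and~\ref{lem:Radic} it is equal to $\tau_K$.

\section{Open problems}\label{sec:open}

In each $\ntp$ example above, $\tau_K$ is generated by finitely many valuations, possibly none.

\begin{question}\label{q:V}
Suppose that $K$ is large and $\ntp$ and $\tau_K$ is Hausdorff.
Does $K$ have a definable field topology?
Is $\tau_K$ generated by the V-topologies coarser than it?
\end{question}

A positive answer to the second part would turn Corollary~\ref{cor:sha} into a local-global statement about valuations and absolute values.

\begin{question}\label{q:simple}
Suppose that $K$ is large and $\ntp$ and $\tau_K$ is indiscrete.
Must $K$ be simple?
\end{question}

By Theorem~B and Corollary~\ref{cor:divide}, such a field has the two properties established for large simple fields in \cite{PW23,KMW26}: it is bounded, and it has no infinite $k$-inconsistent uniformly definable family of nonempty \'etale-open sets.
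Our arguments say nothing about definable sets with empty \'etale-open interior.

\end{document}
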